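\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Kf}{Kf}
\DeclareMathOperator{\tr}{tr}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\tp}{^{\mathsf T}}
\newcommand{\Case}[2]{\par\medskip\noindent\textbf{Case #1.} #2\par\smallskip}
\newcommand{\Subcase}[2]{\par\medskip\noindent\textbf{Subcase #1.} #2\par\smallskip}
\newcommand{\Claim}[2]{\par\medskip\noindent\textbf{Claim #1.} \emph{#2}\par}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.3em}
\allowdisplaybreaks[1]

\begin{document}

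\title{\Large\bfseries The maximum Kirchhoff index of connected graphs\\
with given order and size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kirchhoff index $\Kf(G)$ of a connected graph $G$ is the sum of
the effective resistances between all pairs of its vertices. Its maximum
over connected graphs of order $n$ and size $m$ was known for trees,
unicyclic graphs and bicyclic graphs. We determine this maximum and all
extremal graphs for every $n$ and $m$. Each extremal graph is one of four
explicit graphs, namely the path-complete graph and three dumbbells, and
none of the four can be omitted. We also prove that the sum of the
resistances from a single vertex is always maximized by the path-complete
graph.
\end{abstract}

\section{Introduction}\label{sec-1}

Throughout, graphs are finite and simple. A connected graph $G$ of order
$n$ and size $m$ has \emph{rank} $n-1$ and \emph{cyclomatic number}
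$m-n+1$. The edges of its complement $\overline G$ are its
\emph{nonedges}. We write $K_n$ for the complete graph of order $n$ and
$L(G)$ for the Laplacian matrix of $G$. A \emph{rooted graph} is a
connected graph with one distinguished vertex.

Regard each edge of $G$ as a unit resistor, and let $r_G(u,v)$ be the
effective resistance between $u$ and $v$. The \emph{Kirchhoff index} of
$G$ and the \emph{resistance transmission} of a vertex $v$ are
\[
\Kf(G)=\sum_{\{u,v\}\subseteq V(G)}r_G(u,v)
\quad\text{and}\quad
T(G,v)=\sum_{u\in V(G)}r_G(u,v).
\]
Klein and Randi\'c~\cite{KR} introduced $\Kf(G)$ as the electrical
counterpart of the Wiener index, which is the sum of all distances. It
equals $n$ times the sum of the reciprocals of the nonzero eigenvalues of
$L(G)$~\cite{GM}. For fixed $n$ and $m$, it is proportional to the average
commute time of the random walk on $G$. See~\cite{GBS,LP} for background.

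For $1\le j\le a$, let $B_{a,j}$ consist of $K_a$ and a root adjacent to
$j$ of its vertices. Every integer $c\ge1$ has a unique expression
\[
c=\binom{a-1}2+j-1\qquad\text{with }2\le j\le a.
\]
We call $(a,j)$ the \emph{type} and $a(c)=a$ the \emph{level} of $c$, and
we put $a(0)=0$. For $k\ge a$, the \emph{path-complete graph} $P(k,c)$ is
obtained by attaching a path of length $k-a$ to the root of $B_{a,j}$ and
moving the root to the other end of this path. Let $P(k,0)$ be the path of
length $k$ rooted at an end. Thus $P(k,c)$ has rank $k$ and cyclomatic
number $c$, and it is defined for $0\le c\le\binom k2$.

The \emph{dumbbell} $D_n(c_1,c_2)$ is obtained by identifying the roots of
$P(k_1,c_1)$ and $P(k_2,c_2)$, where $k_1+k_2=n-1$. It exists exactly when
$a(c_1)+a(c_2)\le n-1$, and it does not depend on the choice of $k_1$ and
$k_2$. In particular, $D_n(0,c)=P(n-1,c)$. Figure~\ref{fig-1} shows an
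example.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[line width=0.6pt,
  vertex/.style={circle,fill=black,inner sep=0pt,minimum size=4pt}]
\foreach \i in {0,...,4} \coordinate (a\i) at (72*\i:0.9);
\draw (a0)--(a1)--(a2)--(a3)--(a4)--(a0)--(a2)--(a4)--(a1)--(a3)--(a0);
\coordinate (p1) at (2,0); \coordinate (p2) at (3.1,0);
\coordinate (b0) at (4.2,0); \coordinate (b1) at (5.1,0.7);
\coordinate (b2) at (5.1,-0.7); \coordinate (b3) at (6,0);
\draw (a0)--(b0)--(b1)--(b3)--(b2)--(b0) (b1)--(b2);
\foreach \u in {a0,a1,a2,a3,a4,p1,p2,b0,b1,b2,b3} \node[vertex] at (\u) {};
\end{tikzpicture}
\caption{The dumbbell $D_{11}(6,2)$.}
\label{fig-1}
\end{figure}

\v Solt\'es~\cite{Soltes} proved in 1991 that the path-complete graph
maximizes the Wiener index among connected graphs of given order and size.
We consider the corresponding question for resistances.

\begin{problem}\label{prob}
Which connected graphs of order $n$ and size $m$ have the largest
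Kirchhoff index?
\end{problem}

For trees the two indices agree, so the answer is the path. Yang and
Jiang~\cite{YJ} showed that the answer for $m=n$ is $D_n(1,0)$. Feng, Yu,
Xu and Jiang~\cite{FYXJ} showed that for $m=n+1$ and $n\ge8$ it is
$D_n(1,1)$, so the theorem of \v Solt\'es does not carry over. Wang and
Pan~\cite{WP} solved the problem within the class of cacti. At the dense
end, Xu, Das and Zhang~\cite{XDZ} asked for the extremal graphs with
$p\le n/2$ nonedges. They found the minimum, and they gave an upper bound
which also involves the minimum degree and is attained when the nonedges
form a star. Tamura~\cite{Tamura} and Tamura and Palacios~\cite{TP}
recently determined the next smallest values in that range. Barmpoutis and
Murray~\cite{BM} studied the resistance between a single pair of vertices
for given order and size. To our knowledge, Problem~\ref{prob} has
remained open for general $m$.

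We solve Problem~\ref{prob} for all $n$ and $m$. For fixed $n$, put
$f(k)=\sum_{i=1}^k i(n-i)$ and $\lambda(0)=0$, and for $c$ of type $(a,j)$
put
\begin{equation}\label{e-lambda}
\lambda(c)=f(a)-n-1-\frac{(a+1)(n-a)}j+\frac{n(2a+1+j)}{a(a+1)}.
\end{equation}
We show in Section~\ref{sec-2} that
\begin{equation}\label{e-dumbbell}
\Kf(D_n(c_1,c_2))=\frac{n^3-n}6-\lambda(c_1)-\lambda(c_2).
\end{equation}

\begin{theorem}\label{thm-main}
Let $G$ have the largest Kirchhoff index among connected graphs of order
$n$ and size $m$. Let $c=m-n+1$, and let $s$ be the largest integer with
$\binom s2\le c$. Then
\[
G\cong D_n\left(\binom k2,\ c-\binom k2\right)
\quad\text{for some nonnegative }k\in\{0,\ s-2,\ s-1,\ s\}.
\]
Hence the extremal graphs are exactly those among these four that exist
and maximize~\eqref{e-dumbbell}.
\end{theorem}

In two natural cases no comparison is needed.

\begin{corollary}\label{cor}
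If $c=m-n+1$ has the form $\binom s2$, or if $m>\binom{n-1}2$, then
$P(n-1,c)$ is the only extremal graph.
\end{corollary}

The proof of Theorem~\ref{thm-main} rests on two comparisons in which the
path-complete graph is never beaten.

\begin{theorem}\label{thm-T}
Among rooted graphs $(G,v)$ of rank $k$ and cyclomatic number $c$, the
value $T(G,v)$ is maximized by $P(k,c)$ and by no other rooted graph.
\end{theorem}

\begin{theorem}\label{thm-block}
Let $G$ be a $2$-connected graph of order $n\ge3$ and cyclomatic number
$c$. Then $\Kf(G)\le\Kf(P(n-1,c))$, with equality if and only if
$G\cong P(n-1,c)$.
\end{theorem}

\begin{remark}{\rm
All four values of $k$ in Theorem~\ref{thm-main} are needed. Comparing the
coefficients of $n$ in~\eqref{e-dumbbell} shows that, for large $n$, the
only optimal choice is $k=0$ for $c=14$, $k=s$ for $c=2$, $k=s-1$ for
$c=99$, and $k=s-2$ for $c=73$. In the last case the extremal graph
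consists of $K_{11}$ and $K_9$ joined by a path.}
\end{remark}

Section~\ref{sec-2} contains the resolvent estimates.
Theorems~\ref{thm-T} and~\ref{thm-block} are proved in
Section~\ref{sec-3}, and Theorem~\ref{thm-main} and its corollary in
Section~\ref{sec-4}.

\section{Preliminaries}\label{sec-2}

Let $I$ be the identity matrix, $J$ the all-ones matrix, $\mathbf1$ the
all-ones vector and $\mb e_v$ the unit vector at $v$. The following facts
on electrical networks are standard, and we often use them without
comment.

\begin{lemma}[\cite{GBS,KR,LP}]\label{lem-standard}
Let $G$ be a connected graph of order $n$.
\begin{enumerate}
\item If $\mathbf1\tp\mb y=0$, then the least energy of a flow with
divergence $\mb y$ is $\mb y\tp(L(G)+J)^{-1}\mb y$. For
$\mb y=\mb e_u-\mb e_v$, this is $r_G(u,v)$.
\item Effective resistance is a nonincreasing convex function of the
vector of edge conductances.
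\item If $w$ separates $u$ from $v$, then $r_G(u,v)=r_G(u,w)+r_G(w,v)$.
\item \textup{(Foster's theorem)} $\sum_{uv\in E(G)}r_G(u,v)=n-1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\cite{deCaen}]\label{lem-deCaen}
In a graph with $n\ge2$ vertices and $p$ edges, the sum of the squares of
the degrees is at most $p\bigl(2p/(n-1)+n-2\bigr)$.
\end{lemma}

Let $G$ be connected of order $n$, and let $N(G)$ be the sum of $r_G(u,v)$
over all nonedges $uv$. By Foster's theorem, $\Kf(G)=n-1+N(G)$. The matrix
$L(G)+J=nI-L(\overline G)$ is positive definite, so
\begin{equation}\label{e-Z}
Z(G):=(nI-L(\overline G))^{-1}-\frac1nI
=\sum_{i\ge1}\frac{L(\overline G)^i}{n^{i+1}}
\end{equation}
is positive semidefinite and satisfies $Z(G)\mathbf1=0$.
Lemma~\ref{lem-standard}(i) gives
\begin{equation}\label{e-NT}
N(G)=n\tr Z(G),\qquad
T(G,v)=\frac{2(n-1)}n+\tr Z(G)+nZ(G)_{vv}.
\end{equation}

Tamura~\cite{Tamura} expresses this resolvent through the incidence matrix
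of the nonedges. The next two lemmas combine this with two techniques used
by Chen, Li and Lv~\cite{CLL} for the Laplacian spectral radius: comparing
a set of edges with a star, and bounding the positive semidefinite
remainder of a resolvent by its diagonal. Put
\[
\nu(a,j)=\frac{a+1}j-\frac{j+1}a.
\]

\begin{lemma}\label{lem-dense}
Let $G$ have order $n$ and $p\le n-2$ nonedges, so that $G$ is connected.
Let $j=n-1-p$.
\begin{enumerate}
\item $N(G)\le\nu(n-1,j)$, with equality if and only if
$G\cong B_{n-1,j}$.
\item $n\,\mb y\tp Z(G)\mb y\le p/j$ for every $(0,1)$-vector $\mb y$.
\item $T(G,v)$ is largest exactly when $(G,v)\cong B_{n-1,j}$ as rooted
graphs.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $p\ge1$. Write $L(\overline G)=BB\tp$, where $B$ is an
oriented incidence matrix of $\overline G$. The entries of $B\tp B$ are
bounded in absolute value by those of the $p\times p$ matrix $I+J$, and
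the entries of $B\tp\mb y$ are bounded in absolute value by $1$. Hence,
for $i\ge1$,
\[
\tr L(\overline G)^i\le(p+1)^i+p-1,\qquad
\mb y\tp L(\overline G)^i\mb y\le p(p+1)^{i-1}.
\]
Substitution in~\eqref{e-Z} proves the inequalities in (i) and (ii). Both
are equalities if the nonedges form a star with center $v$ and
$\mb y=\mb e_v$.

Equality in the trace bound for $i=2$ forces the nonedges to meet
pairwise, so they form a star or a triangle. The triangle gives $54<66$
for $i=3$. Equality in the second bound for $i=1$ and $\mb y=\mb e_v$
forces every nonedge to contain $v$. Now (i) and (iii) follow
from~\eqref{e-NT}.
\end{proof}

\begin{lemma}\label{lem-remove}
Let $G$ be connected of rank $k\ge1$, and let $v$ be a vertex of degree
$d$ such that $G'=G-v$ is connected. Let $S$ be the neighborhood of $v$,
and let $\mb\pi=d^{-1}\sum_{w\in S}\mb e_w$. Then
\begin{align}
T(G,v)&\le\frac{k+1}d-1+\max_{w\in S}T(G',w),\label{e-remT}\\
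N(G)&\le\Bigl(1+\frac1d\Bigr)N(G')+\nu(k,d),\label{e-remN}\\
N(G)&\le\Bigl(1+\frac1k\Bigr)N(G')+\nu(k,d)+k\,\mb\pi\tp Z(G')\mb\pi.
\label{e-remN2}
\end{align}
\end{lemma}

\begin{proof}
Write $Z=Z(G')$. Send current $1/d$ along each edge at $v$ and continue
optimally in $G'$. For $u\in V(G')$ this gives
\begin{equation}\label{e-flow}
r_G(u,v)\le\frac1d+\frac{\|\mb e_u-\mb\pi\|^2}k
+(\mb e_u-\mb\pi)\tp Z(\mb e_u-\mb\pi).
\end{equation}
The sum of the last term over all $u$ is $\tr Z+k\,\mb\pi\tp Z\mb\pi$, and
the sum of the other two terms is $(k+1)/d+(k-2)/k$. Since $Z$ is positive
semidefinite, $\mb\pi\tp Z\mb\pi\le\max_{w\in S}Z_{ww}$.
Now~\eqref{e-remT} follows from~\eqref{e-NT} applied to $G'$.

By monotonicity, $N(G)\le N(G')+\sum_{u\in V(G')\setminus S}r_G(u,v)$.
Over these $u$, the first two terms of~\eqref{e-flow} sum to $\nu(k,d)$.
The corresponding $k-d$ vectors $\mb e_u-\mb\pi$ have Gram matrix $I+J/d$,
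whose eigenvalues are at most $k/d$. So the last terms sum to at most
$(k/d)\tr Z=N(G')/d$, which proves~\eqref{e-remN}. Bounding them instead
by their sum over all $u$ proves~\eqref{e-remN2}.
\end{proof}

We next evaluate path-complete graphs. For a rooted graph $H$ of rank
$k\le n-1$, let $T(H)$ be the resistance transmission of its root, and put
\[
\Phi(H)=\Kf(H)+(n-1-k)T(H).
\]
By the equality cases of Lemma~\ref{lem-dense},
\[
\Kf(B_{a,j})=a+\nu(a,j),\qquad
T(B_{a,j})=\frac{a+1}j+1-\frac{2a+1+j}{a(a+1)}.
\]
Joining a new root to the root of a graph of rank $k-1$ increases $T$ by
$k$ and $\Phi$ by $k(n-k)$. Therefore
\begin{equation}\label{e-P}
T(P(k,c))=\binom{k+1}2-\alpha(c),\qquad \Phi(P(k,c))=f(k)-\lambda(c),
\end{equation}
where $\lambda$ is given by~\eqref{e-lambda} and $\alpha(c)$ depends only
on $c$. Note that $B_{a,1}=P(a,\binom{a-1}2)$. Hence, for
$c=\binom{a-1}2+j-1$ with $1\le j\le a-1$,
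\begin{align}
\alpha(c+1)-\alpha(c)&=\frac{a+1}{j(j+1)}+\frac1{a(a+1)},\label{e-dalpha}\\
\lambda(c+1)-\lambda(c)&=\delta(a,j):=
\frac{(a+1)(n-a)}{j(j+1)}+\frac n{a(a+1)}.\label{e-delta}
\end{align}
If $G$ has order $n$ and is obtained by identifying the roots of $H_1$ and
$H_2$, then $\Kf(G)=\Phi(H_1)+\Phi(H_2)$. Moreover, $f(n-1)=(n^3-n)/6$ and
\begin{equation}\label{e-f}
f(x+y)=f(x)+f(y)+xy(n-1-x-y).
\end{equation}
Together with~\eqref{e-P}, this proves~\eqref{e-dumbbell}.

\section{Proofs of Theorems~\ref{thm-T} and~\ref{thm-block}}\label{sec-3}

We prove Theorem~\ref{thm-T} by removing the root. Vertex removal is also
the method of \v Solt\'es~\cite{Soltes} for ordinary distances.

\begin{proof}[Proof of Theorem~\ref{thm-T}]
We use induction on $k$, the case $k=0$ being trivial. Let $(G,v)$ be a
maximizer. By Lemma~\ref{lem-dense}(iii), we may assume that $G$ has at
least $k$ nonedges, that is, $c<\binom{k-1}2$.

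The graph $G-v$ is connected. Otherwise, take a component $C$ of $G-v$ and
a vertex $w$ in another component, and replace each edge $vx$ with
$x\in V(C)$ by $wx$. This increases $T(G,v)$ by $|V(C)|\,r_G(v,w)>0$.

Let $d$ be the degree of $v$. If $d=1$ and $w$ is the neighbor of $v$,
then $T(G,v)=k+T(G-v,w)$, and the result follows by induction. Suppose
that $d\ge2$. Then $c\ge1$. Let $c$ have type $(a,j)$, so that
$\ell=k-a\ge1$. We derive the contradiction $T(G,v)<T(P(k,c))$.

\Case{1}{$d\ge a$.}
The vertex $v$ has at most $\ell$ nonneighbors, so the sum of the
distances from $v$ is at most $k+1+2+\dots+\ell$. Resistance never exceeds
distance, and it is strictly smaller for the edges at $v$, which lie on
cycles. Since $T(B_{a,j})\ge T(B_{a,a})\ge1$, we get
\[
T(G,v)<k+\sum_{i=1}^{\ell}i
\le k+T(B_{a,j})+\sum_{i=1}^{\ell-1}(a+i)=T(P(k,c)).
\]

\Case{2}{$d\le a-1$.}
The difference $\alpha(c)-\alpha(c-d+1)$ is the sum of the
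increments~\eqref{e-dalpha} indexed by the first $d-1\le a-2$ pairs in the
list
\[
(a,j-1),\dots,(a,1),\ (a-1,a-2),\ (a-1,a-3),\dots
\]
These pairs have distinct second entries. Hence
\[
\alpha(c)-\alpha(c-d+1)
\le(a+1)\Bigl(1-\frac1d\Bigr)+\frac{d-1}{a(a-1)}
<(k+1)\Bigl(1-\frac1d\Bigr).
\]
The graph $G-v$ has cyclomatic number $c-d+1$. By~\eqref{e-remT} and
induction,
\[
T(G,v)\le\frac{k+1}d-1+\binom k2-\alpha(c-d+1)<\binom{k+1}2-\alpha(c).
\qedhere
\]
\end{proof}

For Theorem~\ref{thm-block} we need two lemmas. The first treats graphs
with few nonedges.

\begin{lemma}\label{lem-one}
Let $G$ be connected, with rank $k$, minimum degree $d\ge2$ and
$p=2k-2-j$ nonedges, where $2\le j\le k-1$. Unless $d=j=2$, we have
\[
N(G)\le h(k,j):=k+\frac{2k}j-\frac j2-1=\frac{(p+2)(j+2)}{2j}.
\]
\end{lemma}

\begin{proof}
We use induction on $k$. Let $v$ have degree $d$, and put $G'=G-v$ and
$q=k-d$.

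\Case{1}{$d<j$.}
The graph $G'$ has $k$ vertices and $k-1-j'$ nonedges, where
$j'=j-d+1\ge2$. Since $dj'\ge2(j-1)$, Lemma~\ref{lem-dense}
and~\eqref{e-remN} give
\begin{equation}\label{e-caseone}
N(G)\le\Bigl(1+\frac1d\Bigr)\nu(k-1,j')+\nu(k,d)
\le\frac{k(j+2)}{2(j-1)}+\frac12-\frac{j+3}k.
\end{equation}
Subtracting the right side from $h(k,j)$ leaves
\[
\frac{k(j^2-4)}{2j(j-1)}+\frac{j+3}k-\frac{j+3}2.
\]
For $j=3$ this is $5k/12+6/k-3\ge\sqrt{10}-3>0$. For $j\ge4$ it is at
least $[k^2-(j+3)(k-2)]/(2k)$, which is positive because $j+3\le k+2$.

\Case{2}{$d\ge j$ and $d\ge3$.}
Suppose first that $q\ge3$. Then $G'$ has minimum degree at least $2$ and
$2(k-1)-2-j'$ nonedges, where $j'=j+q-2$ satisfies $3\le j'\le k-2$. It is
connected, since otherwise it would have at least $3(k-3)$ nonedges. By
induction and~\eqref{e-remN},
\begin{equation}\label{e-casetwo}
\begin{aligned}
N(G)&\le\Bigl(1+\frac1d\Bigr)h(k-1,j')+\nu(k,d)\\
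&=k-2+\frac{2(k-1)(k-1+j)}{dj'}-\frac{j'}2-\frac{j'-2}{2d}-\frac{d+1}k.
\end{aligned}
\end{equation}
The numbers $d$ and $j'$ lie in $[j,k-2]$ and have sum $k-2+j$, so
$dj'\ge j(k-2)$. Thus the first fraction in the last line is at most
$2k/j+2+3/(k-2)$. If $q\ge4$, then $j'\ge j+2\ge4$ and $k\ge7$, and so
\[
N(G)\le h(k,j)+\frac3{k-2}-\frac5k\le h(k,j).
\]

It remains to treat $q\le3$. Two nonadjacent vertices have at least
$b=d-q+1\ge1$ common neighbors, so $N(G)\le2p/b$. This is at most $h(k,j)$
if $b\ge4$. The same holds if $b=3$, since then $j\le d\le5$, and if $b=2$
and $j\le3$, since then $k\le7$ and $p\le10$.

The remaining triples $(k,d,j)$ are $(6,3,2)$, $(7,4,4)$ and $(6,3,3)$.
For the first two, \eqref{e-casetwo} gives $N(G)<9.5<h(6,2)$ and
$N(G)<7.42<h(7,4)$, respectively. For the third, $G'$ has six vertices and
four nonedges, so it falls under Case~1, and~\eqref{e-caseone} gives
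$N(G')\le4.1$. Then~\eqref{e-remN} gives $N(G)<7.2<h(6,3)$.
\end{proof}

For the rest of this section, let $G$ be $2$-connected of order $n$, and
let its cyclomatic number $c$ have type $(a,j)$. Put $\ell=n-1-a$. The
number of nonedges of $G$ is then
\begin{equation}\label{e-p}
p=(\ell+1)a+\binom\ell2-j.
\end{equation}
Let $q_u$ be the degree of $u$ in $\overline G$, and write
$x_+=\max\{x,0\}$.

\begin{lemma}\label{lem-cycle}
Let $uv$ be a nonedge of $G$, let $\xi=4r_G(u,v)$, and let $W=\ell+7-j$.
There are integers $i$ and $\mu\ge1$ with $i+\mu=a-3$ such that
\begin{equation}\label{e-xi}
\xi\le\ell+5+i\quad\text{and}\quad
\xi\le\ell+3+\frac{W-i(i+1)/2}{\mu}-\frac4{\mu^2}.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item $\xi\le\ell+5+\lfloor\ell/3\rfloor$.
\item If $a\ge\ell+4$, then $\xi\le\ell+3+W_+/(a-3)$.
\item If $\xi\le6$, then $(n-5)\xi\le p+q_u+q_v+9$.
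\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ be a shortest cycle through $u$ and $v$. Let $t\ge4$ be its
length, and let $M=n-t$. Its two $u$--$v$ paths $P_1=ux_1x_2\cdots v$ and
$P_2=uy_1y_2\cdots v$ are induced. For $w\notin V(C)$, let $b_w$ and
$b'_w$ be the numbers of nonneighbors of $w$ in $V(C)$ and in $\{u,v\}$,
respectively. Let $Y=\sum_wb_w$.

\Claim{1}{We have $\xi\le t$ and $Y\le p-\binom{t-2}2+t-\xi$.}

\begin{proof}[Proof of Claim 1]
Suppose that $x_gy_{h'}$ and $x_{g'}y_h$ are chords with $g<g'$ and
$h<h'$. Switching paths along them gives a cycle through $u$ and $v$ of
length $t-(g'-g-1)-(h'-h-1)$. Hence $g'=g+1$ and $h'=h+1$. Call such a
pair of chords a crossing, and let $\chi$ be the number of crossings.

The index sum of a chord takes at most $t-3$ values, and any two chords
with the same sum form a crossing. So there are at most $t-3+\chi$ chords,
and $V(C)$ contains at least $\binom{t-2}2-\chi$ nonedges.

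Send current $1/2$ along each of $P_1$ and $P_2$. At each crossing,
replace the currents on $x_gx_{g+1}$ and $y_hy_{h+1}$ by current $1/4$ on
these two edges and on the two chords. Distinct crossings use distinct
edges, by the restriction on $g',h'$ found above. The resulting unit flow
has energy $(t-\chi)/4$. Hence $0\le\chi\le t-\xi$, and the claim follows.
\end{proof}

\Claim{2}{We have $M(\xi-2)\le Y+4M/(M+1)$ and
$M\xi\le Y+\sum_wb'_w+8$.}

\begin{proof}[Proof of Claim 2]
We may assume that $M\ge1$. For $w\notin V(C)$, consider the network with
conductance $1$ on the edges of $C$ and conductance $M$ on the edges from
$w$ to $C$. Let $r_w$ be its resistance between $u$ and $v$. The average
of these $M$ networks is a subgraph of $G$ with unit conductances. By
Lemma~\ref{lem-standard}(ii), $M\xi\le\sum_w4r_w$.

Let $w$ have $h_1$ neighbors on $P_1$ and $h_2$ neighbors in the interior
of $P_2$, so that $h_1+h_2=t-b_w$. If $h_1\ge2$, then the first and last
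of these $h_1$ neighbors bound a subpath of length $e\ge h_1-1$, and
$e\le2$ by the choice of $C$. This subpath in parallel with the detour
through $w$ has resistance $2e/(Me+2)\le2/(M+1)$. Thus $P_1$, together
with the detour if there is one, has resistance at most
$|E(P_1)|-h_1+1+2/(M+1)$. The same holds for $P_2$ and $h_2$. These two
subnetworks share no edge. Sending current $1/2$ through each gives
$4r_w\le b_w+2+4/(M+1)$, which proves the first inequality.

For the second, count $u$ and $v$ on both paths, so that
$h_1+h_2=t-b_w+2-b'_w$. If $wu$ or $wv$ is an edge, give half of its
conductance to each subnetwork. Each detour now has resistance at most
$4/M$, and we obtain $4r_w\le b_w+b'_w+8/M$.
\end{proof}

Put $\mu=M+1$ and $i=t-\ell-5$, so that $i+\mu=a-3$. Claims~1 and~2
and~\eqref{e-p} give
\[
\mu(\xi-2)\le p-\frac{(t-2)(t-5)}2+4-\frac4\mu
=(\ell+1)\mu+W-\frac{i(i+1)}2-\frac4\mu.
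\]
Together with $\xi\le t$, this proves~\eqref{e-xi}.

For (i), let $z=\lfloor\ell/3\rfloor$. If $i\le z$, use the first bound
in~\eqref{e-xi}. Otherwise
\[
W-\frac{i(i+1)}2\le3z+7-\frac{(z+1)(z+2)}2\le z+6,
\]
and (i) follows because $6/\mu-4/\mu^2\le2$ for every integer $\mu\ge1$.

For (ii), we may assume that $i\ge1$ and $W>0$. As
$W\le\ell+5\le a+1=\mu+i+4$, we have
\[
\frac W\mu-\frac W{\mu+i}\le\frac1\mu\Bigl(i+\frac{4i}{\mu+i}\Bigr).
\]
By~\eqref{e-xi}, it suffices to show that $4i/(\mu+i)\le\binom i2+4/\mu$.
This is clear for $i=1$. For $i=2$ it reads $\mu^2-2\mu+8\ge0$, and for
$i\ge3$ it follows from $4i/(i+1)\le\binom i2$.

For (iii), note that each of $u$ and $v$ has exactly $t-3$ nonneighbors on
$C$. Thus $\sum_wb'_w=q_u+q_v-2(t-3)$, and Claims~1 and~2 give
\[
(n-5)\xi\le p+q_u+q_v+\Bigl[14-t-\binom{t-2}2+(t-6)\xi\Bigr].
\]
The bracket is at most $9$ for $4\le t\le6$. For $t\ge7$ and $\xi\le6$, it
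is at most $5t-22-\binom{t-2}2\le3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-block}]
If $p\le n-2$, then Lemma~\ref{lem-dense}(i) applies. So assume that
$p\ge n-1$, whence $\ell\ge1$. We show that $N(G)<N^*:=N(P(n-1,c))$.
By~\eqref{e-lambda} and~\eqref{e-P},
\begin{equation}\label{e-Nstar}
N^*=f(\ell)+\frac{(\ell+1)(a+1)}j-\varepsilon,\qquad
\varepsilon=\frac{n(j+1)}{a(a+1)}+\frac{2\ell}{a+1},
\end{equation}
where $f(\ell)=\ell(\ell+1)(3a+\ell+2)/6$. Since $j\le a$, we have
$\varepsilon\le n/a+2\ell/(a+1)$ and $N^*>f(\ell)$.

\Case{1}{$\ell=1$.}
Let $k=n-1$. Then $p=2k-2-j$, $2\le j\le k-2$ and
$N^*=k+2k/j-\varepsilon$, where $\varepsilon\le(k+3)/k<2$. Hence
$h(k,j)<N^*$. By Lemma~\ref{lem-one}, we may assume that $j=2$ and that
$G$ has a vertex $v$ of degree $2$. In this case
$N^*=2k-(5k+1)/(k(k-1))$.

If $k=4$, then any two vertices lie on a cycle of length at most $5$, so
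$N(G)\le5p/4=5<N^*$. Let $k\ge5$. The graph $G-v$ has $k-2$ nonedges.
Apply~\eqref{e-remN2} and Lemma~\ref{lem-dense}, with $\mb y=2\mb\pi$, to
obtain
\[
N(G)\le\Bigl(1+\frac1k\Bigr)\nu(k-1,1)+\nu(k,2)+\frac{k-2}4
=N^*-\frac k4+1+\frac2{k(k-1)}<N^*.
\]

\Case{2}{$\ell\ge2$.}
If $4r_G(u,v)\le X$ for every nonedge $uv$, then $4N(G)\le Xp$. Except in
the last subcase, we find such an $X$ with $Xp<4N^*$. By~\eqref{e-p},
\begin{gather*}
4N^*-Xp=Q(X)+Xj+4(N^*-f(\ell))>Q(X)+Xj,\\
\text{where}\quad
Q(X)=a(\ell+1)(2\ell-X)+\frac23\ell(\ell+1)(\ell+2)-X\binom\ell2.
\end{gather*}

\Subcase{2.1}{$\ell\ge7$.}
Use Lemma~\ref{lem-cycle}(i). For $\ell=7$ take $X=14$, so that $Q(X)=42$.
For $\ell\ge8$ take $X=4\ell/3+5$, so that
$Q(X)=a(\ell+1)(2\ell-15)/3+\ell(\ell+23)/6>0$.

\Subcase{2.2}{$\ell\le6$ and $a\le\max\{\ell+3,6\}$.}
Take $X$ from the following table. The last two values of $X$ come
from~\eqref{e-xi} with $i+\mu=3$, by considering $i=2$, $i=1$, $i=0$ and
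$i<0$. The others come from Lemma~\ref{lem-cycle}(i).
\[
\begin{array}{c|cccccccc}
\ell&2&3&4&5&6&2&2&3\\
a&\le5&\le5&\le7&\le8&\le9&6&6&6\\
j&\text{any}&\text{any}&\text{any}&\text{any}&\text{any}&2&\ge3&\text{any}\\
\hline
X&7&9&10&11&13&7&6.6&8.5\\
\min4N^*/p&7.15&9.15&10.58&12.32&14.06&7.36&6.82&8.86\\
\text{at }(a,j)&(5,3)&(5,4)&(7,4)&(8,4)&(9,5)&(6,2)&(6,4)&(6,4)
\end{array}
\]
The minima are evaluated from~\eqref{e-p} and~\eqref{e-Nstar} and rounded
down. For fixed $\ell$ and $j$, the function $N^*$ is concave in $a$ and
$p$ is linear in $a$, so only the two extreme values of $a$ need to be
examined. In every column $X<4N^*/p$.

\Subcase{2.3}{$3\le\ell\le6$ and $a\ge\ell+4$.}
Use Lemma~\ref{lem-cycle}(ii). For $\ell=5$ and $\ell=6$ we may take
$X=2\ell$, and $Q(X)$ equals $40$ and $44$, respectively. For $\ell=4$
take $X=7+9/(a-3)$. Then
\[
(X-7)p\le\frac{9(5a+4)}{a-3}<80<5a+52<4N^*-7p.
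\]
For $\ell=3$ take $X=6+8/(a-3)$. Then $(X-6)p\le8(4a+1)/(a-3)\le58$,
whereas $4\varepsilon<10$ gives
\[
4N^*-6p=22+6j+\frac{16(a+1)}j-4\varepsilon>12+2\sqrt{768}>58.
\]

\Subcase{2.4}{$\ell=2$ and $7\le a\le20$.}
By Lemma~\ref{lem-cycle}(ii), we may take $X=5+(9-j)_+/(a-3)$. We have
$4\varepsilon<8$ and
\[
4N^*-5p=11-3a+5j+\frac{12(a+1)}j-4\varepsilon,
\]
which is positive if $j\ge9$. For $j\le8$, we use $p\le3a-1$ and
$4\varepsilon\le5(j+1)/7+2$ to get
\[
4N^*-Xp\ge9-3a+5j+\frac{12(a+1)}j-\frac{5(j+1)}7
-(9-j)\Bigl(3+\frac8{a-3}\Bigr).
\]
The right side is concave in $a$. At $a=7$ it equals $96/j+65j/7-404/7$,
and at $a=20$ it exceeds $252/j+7.7j-83$. Both expressions are positive by
the AM--GM inequality.

\Subcase{2.5}{$\ell=2$ and $a\ge21$.}
Here $p=3n-8-j$. By Lemma~\ref{lem-cycle}(ii), part (iii) of that lemma
applies to every nonedge. The sum of $q_u+q_v$ over all nonedges is
$\sum_uq_u^2$, which is at most $p(n+4)$ by Lemma~\ref{lem-deCaen}. Hence
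$4(n-5)N(G)\le p(p+n+13)$. Since $p/(4(n-5))<5/6$, we obtain
\[
N(G)\le p+\frac56(25-j)_+.
\]
On the other hand, $\varepsilon<2$ gives $N^*>p+1+j+66/j$. As
$11j/6+66/j\ge22$, it follows that $N(G)<N^*$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-4}

We call the integers $\binom k2$ \emph{triangular}. Let $\bar\lambda$ be
the piecewise linear function that agrees with $\lambda$ at the triangular
numbers. By~\eqref{e-delta}, its slope on $[\binom{a-1}2,\binom a2]$ is
\begin{equation}\label{e-slope}
n+\frac{n(a+2)}{a(a+1)}-(a+1),
\end{equation}
which decreases strictly with $a$. So $\bar\lambda$ is concave, and
$\bar\lambda(c_1+c_2)<\bar\lambda(c_1)+\bar\lambda(c_2)$ for positive
integers $c_1,c_2$. If $c$ has type $(a,j)$, then~\eqref{e-delta} also
gives
\begin{equation}\label{e-bump}
\lambda(c)=\bar\lambda(c)+(n-a)\varphi(c),\qquad
\varphi(c)=\frac{(a+1)(j-1)(a-j)}{aj}\ge0.
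\end{equation}
Put $\varphi(0)=0$. We first bound the cost of merging two path-complete
graphs.

\begin{lemma}\label{lem-merge}
Let $1\le x\le y\le z$ be integers with $x+y+z=n-1$. If
$0\le c_1\le\binom x2$ and $0\le c_2\le\binom y2$, then
$\lambda(c_1+c_2)<\lambda(c_1)+\lambda(c_2)+\frac23xyz$.
\end{lemma}

\begin{proof}
The result is clear if $x=1$ or if $c=c_1+c_2$ is triangular. Otherwise
let $c$ have type $(a,j)$, where $a\ge3$. By~\eqref{e-bump} and the
subadditivity of $\bar\lambda$, it suffices to show that
$(n-a)\varphi(c)<\frac23xyz$.

We have $\varphi(c)=(1+1/a)(a+1-j-a/j)<a-2$. Indeed, $\varphi(c)=2/3$ if
$a=3$, and $j+a/j\ge4$ if $a\ge4$. Since $\lfloor x/2\rfloor y\ge\binom x2$,
we also have $a\le y+x/2<n/2$. Therefore
\[
(n-a)\varphi(c)<(a-2)(n-a)\le
\Bigl(y+\frac x2-2\Bigr)\Bigl(z+\frac x2+1\Bigr).
\]
The last product is at most $yz(1-1/y)(1+2/y)\le\frac98yz$ for $x=2$, at
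most $2yz$ for $x=3$, and at most $\frac32y\cdot\frac74z$ for $x\ge4$.
Each of these bounds is at most $\frac23xyz$.
\end{proof}

Define the \emph{loss} of a rooted graph $H$ of rank $k$ by
$\Lambda(H)=f(k)-\Phi(H)$. Thus $\Lambda(P(k,c))=\lambda(c)$. A graph $G$
of order $n$ has loss $(n^3-n)/6-\Kf(G)$ for every choice of root, and
this equals $\Lambda(H_1)+\Lambda(H_2)$ if $G$ is obtained by identifying
the roots of $H_1$ and $H_2$. Let $\sigma_3$ be the third elementary
symmetric polynomial.

\begin{lemma}\label{lem-core}
Let $K$ be a single vertex or a $2$-connected graph, of rank $k_0$ and
cyclomatic number $c_0$. Let $G$ have order $n$ and be obtained by
identifying the roots of graphs $H_1,\dots,H_t$ of positive ranks
$k_1,\dots,k_t$ with vertices $v_1,\dots,v_t$ of $K$, not necessarily
distinct. Then
\begin{equation}\label{e-core}
\Lambda(G)\ge\lambda(c_0)+\sum_{i=1}^t\Lambda(H_i)
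+\frac23\sigma_3(k_0,k_1,\dots,k_t).
\end{equation}
If equality holds, then $K\cong P(k_0,c_0)$, and
$(K,v_i)\cong P(k_0,c_0)$ as rooted graphs for each $i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-standard}(iii),
\[
\Kf(G)=\Kf(K)+\sum_{i=1}^tk_iT(K,v_i)+\sum_{i=1}^t\Phi(H_i)
+\sum_{1\le i<i'\le t}k_ik_{i'}r_K(v_i,v_{i'}).
\]
By Theorems~\ref{thm-T} and~\ref{thm-block}, the first two terms add up to
at most $f(k_0)-\lambda(c_0)$, with equality only under the stated
conditions. Two distinct vertices of $K$ lie on a cycle of some length $b$
with $3\le b\le k_0+1$, so their resistance is at most
$\lfloor b^2/4\rfloor/b\le k_0/3$. Hence the last sum is at most
$\sigma_3(k_0,\dots,k_t)/3$. Finally, repeated use of~\eqref{e-f} gives
$f(n-1)=\sum_{i=0}^tf(k_i)+\sigma_3(k_0,\dots,k_t)$, and~\eqref{e-core}
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The graph $G$ has minimum loss for its order and size. A \emph{branch} at
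a vertex $v$ is the subgraph induced by $v$ and one component of $G-v$,
rooted at $v$. It is \emph{small} if its rank is at most $n/2$, and
\emph{large} otherwise.

In the setting of Lemma~\ref{lem-core}, we call those of $K,H_1,\dots,H_t$
that have positive rank the \emph{parts}. Suppose that two parts have
ranks $x\le y$ and cyclomatic numbers $c_1,c_2$, and that they contribute
$\lambda(c_1)$ and $\lambda(c_2)$ to~\eqref{e-core}. To \emph{merge} them
is to replace them, on the right side of~\eqref{e-core}, by the single
part $P(x+y,c_1+c_2)$. This lowers $\sigma_3$ by $xyz$, where
$z=n-1-x-y$. By Lemma~\ref{lem-merge}, a merge with $y\le z$ strictly
decreases the right side of~\eqref{e-core}. When at most two parts are
left, that right side is the loss of a connected graph of order $n$ and
size $m$.

\Claim{1}{Every small branch of $G$ is path-complete as a rooted graph.}

\begin{proof}[Proof of Claim 1]
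Let $H$ be a small branch at $v$. We use induction on its rank $k$. If $v$
has just one neighbor in $H$, let $K$ be this neighbor. Otherwise let $K$
be the unique block of $H$ containing $v$, which is $2$-connected. Then
$G$ consists of $K$, some smaller branches contained in $H-v$, and one
further rooted graph $H^*$ that contains all remaining edges. The smaller
branches are path-complete by induction.

Suppose that there are at least two parts other than $H^*$. Merge them one
after another. Each merge has $x+y\le k\le n/2$, so $y\le k-1\le z$. We
end with two parts, and hence with a graph of smaller loss than $G$, a
contradiction.

So there is at most one part other than $H^*$. If $K$ is a vertex, then
$H$ is an edge followed by a possibly trivial path-complete graph, as
required. Otherwise $H=K$. By the minimality of the loss, equality holds
in~\eqref{e-core}, and so $(K,v)$ is path-complete.
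\end{proof}

\Claim{2}{The graph $G$ is a dumbbell.}

\begin{proof}[Proof of Claim 2]
If some vertex has only small branches, let $K$ be this vertex. Otherwise
every vertex has exactly one large branch. Choose $v$ whose large branch
has least rank, and let $K$ be the block of this branch containing $v$.
Every branch at a vertex of $K$ that contains no edge of $K$ is small, by
the choice of $v$. If $K$ were an edge $uv$, then the branch at $u$
containing $v$ would also be small, and $u$ would have no large branch.
So $K$ is $2$-connected.

In both cases, Lemma~\ref{lem-core} applies with small branches $H_i$,
which are path-complete by Claim~1. If there are at least three parts,
repeatedly merge two parts of least rank until two remain. This yields a
graph of smaller loss, which is impossible. Hence there are at most two
parts, and equality holds in~\eqref{e-core}. The claim follows from the
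equality condition of Lemma~\ref{lem-core}.
\end{proof}

Write $G=D_n(c_1,c_2)$ with $c_1\ge c_2$. If $c_2=0$, the theorem holds
with $k=0$. So assume that $c_2\ge1$. The pair $(c_1,c_2)$ minimizes
$\lambda(c_1)+\lambda(c_2)$ among the pairs with sum $c$ whose levels add
up to at most $n-1$.

\Claim{3}{The number $c_1$ is triangular.}

\begin{proof}[Proof of Claim 3]
Suppose that $c_1$ has type $(a,j)$ with $j\le a-1$. The increment
$\delta$ decreases strictly in its second argument. So if $c_2$ were not
triangular, one of the pairs $(c_1\pm1,c_2\mp1)$ would have smaller loss,
without an increase in either level. Hence $c_2=\binom b2$ with
$2\le b\le a-1$ and $a+b\le n-1$.

If $a-j\le b-1$, move $a-j$ units from $c_2$ to $c_1$. Neither level
increases, and the loss changes by
$\sum_{i=1}^{a-j}[\delta(a,a-i)-\delta(b,b-i)]$. This is negative, because
$\delta(t,t-i)$ decreases strictly in $t$ for $i<t<n$. Thus $a-j\ge b$.

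We may therefore move $b-1$ units from $c_2$ to $c_1$ without raising a
level. As this cannot decrease the loss, \eqref{e-delta} gives
\[
\frac{(a+1)(n-a)}{j(j+b-1)}>\frac{(b+1)(n-b)}b,
\]
and hence
\begin{equation}\label{e-room}
(a+1)(n-a)>j(j+b)(n-b).
\end{equation}
Since $a+1\le n-b$, this implies $n-a>j+b$.

Now move $j-1$ units from $c_1$ to $c_2$ instead. The level of $c_2$ rises
to at most $b+j-1$, so the new dumbbell exists. By~\eqref{e-delta}
and~\eqref{e-room}, $\lambda(c_1)$ falls by more than $(j-1)(j+b)(n-b)$.
Each of the $j-1$ increments of $\lambda(c_2)$ is at most
$(j+b)(n-b)/2+n/12$, which is less than $(j+b)(n-b)$ because $b<n/2$. So
the loss decreases, a contradiction.
\end{proof}

\Claim{4}{If $c_1=\binom k2$, then $k\ge s-2$.}

\begin{proof}[Proof of Claim 4]
Suppose that $2\le k\le s-3$. Put $\rho=c-\binom s2\le s-1$ and
$c'=c-\binom{s-3}2=\rho+3s-6$. Then $c'\le c_2\le c_1\le\binom{s-3}2$,
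which gives $2\rho\le s^2-13s+24$. Hence $s\ge11$, and $s\ge13$ if
$\rho\ge7$.

By~\eqref{e-slope}, $\bar\lambda(t)=nt+ng(t)-\beta(t)$, where $\beta$ is
convex and $g$ is the concave piecewise linear function with
\[
g\left(\binom a2\right)=a-2+\frac2{a+1}\qquad(a\ge1).
\]
Put $\gamma=g+\varphi$. Then $\gamma(0)=0$, and for $t$ of type $(a,j)$,
\begin{equation}\label{e-gamma}
\gamma(t)=2a-1+\frac2a-j-\frac{a+1}j+\frac{j-1}{a(a+1)}.
\end{equation}
We also use the concave function $\kappa(t)=(1+\sqrt{1+8t})/2$, which
satisfies $\binom{\kappa(t)}2=t$. The level of an integer $t\ge1$ is
$a=\lceil\kappa(t)\rceil$. Writing $t=\binom a2-i$ with $0\le i<a$, we
have $\kappa(t)\le a-i/a$, and so $g(t)>\kappa(t)-2$.

By the concavity of $\kappa$, we have $s+a(\rho)\le k+a(c_2)\le n-1$. Thus
$D_n(\binom s2,\rho)$ exists, and so does $D_n(c,0)$. Compare $G$ with
these two graphs. Since $\bar\lambda\le\lambda\le\bar\lambda+n\varphi$ and
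$\beta$ is convex, we obtain
\[
g(c_1)+g(c_2)\le
\min\left\{g\left(\binom s2\right)+\gamma(\rho),\ \gamma(c)\right\}.
\]
By concavity, the left side is at least $g(\binom{s-3}2)+g(c')$, which
exceeds $g(\binom s2)-3+g(c')$. By~\eqref{e-gamma},
$\gamma(c)<g(\binom s2)+s+1-\rho$. Therefore $\Gamma=g(c')-3$ satisfies
\begin{equation}\label{e-Gamma}
\Gamma<\gamma(\rho)\quad\text{and}\quad\Gamma<s+1-\rho.
\end{equation}

If $\rho\le6$, then $c'\ge27$, so $\Gamma>3.08>\gamma(\rho)$. If
$7\le\rho\le10$, then $c'\ge40$, so $\Gamma>4.6>\gamma(\rho)$. If
$11\le\rho\le15$, then $c'\ge44$ and $\Gamma>5$. The second inequality
in~\eqref{e-Gamma} now gives $s\ge\rho+5$, and so $c'\ge4\rho+9$. Hence
$\Gamma>5.9>\gamma(\rho)$ for $\rho=11$, and $\Gamma>6.3>\gamma(\rho)$ for
$12\le\rho\le15$. Each case contradicts~\eqref{e-Gamma}.

Thus $\rho$ has level $b\ge7$, and~\eqref{e-gamma} gives
$\gamma(\rho)<2b-1+3/b-2\sqrt{b+1}<2b-6$. Write $\kappa=\kappa(c')$. Since
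$\kappa-5<\Gamma$, it follows from~\eqref{e-Gamma} that $7<\kappa<2b-1$
and $s>\rho+\kappa-6$. Hence $\binom\kappa2=\rho+3s-6>4\rho+3\kappa-24$,
and so
\[
8\rho<\kappa^2-7\kappa+48<4b^2-18b+56.
\]
But $\rho\ge\binom{b-1}2+1$ gives $8\rho\ge4b^2-12b+16$. Thus $6b<40$, a
contradiction.
\end{proof}

Since $\binom k2\le c$ implies $k\le s$, Claims~2--4 prove the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $c$ is triangular and $c=c_1+c_2$ with $c_1,c_2\ge1$, then
\[
\lambda(c)=\bar\lambda(c)<\bar\lambda(c_1)+\bar\lambda(c_2)
\le\lambda(c_1)+\lambda(c_2),
\]
and the result follows from Theorem~\ref{thm-main} and~\eqref{e-dumbbell}.
If $m>\binom{n-1}2$, then there are at most $n-2$ nonedges, and
Lemma~\ref{lem-dense}(i) applies.
\end{proof}

\end{document}
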